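\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lgen}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A sharp Osgood condition for noise-induced explosion of stochastic reaction-diffusion systems on a bounded spatial domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

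\begin{document}
\maketitle

\begin{abstract}
We find the exact growth rate of the multiplicative noise at which systems of stochastic reaction-diffusion equations begin to explode. The threshold is an Osgood integral test. It holds in every spatial dimension for systems with three or more components, and for two components on the circle. For space-time white noise, the coefficient $|u|(\log|u|)^\theta$ causes almost sure explosion if $\theta>1/4$ and never causes explosion if $\theta\le 1/4$. The growth restrictions of Dalang, Khoshnevisan and Zhang and of Salins are therefore optimal for systems, although a scalar equation tolerates noise as large as $|u|^{3/2}$.
\end{abstract}

\section{Introduction}

We give an integral test that decides whether superlinear multiplicative noise makes a system of stochastic reaction-diffusion equations explode in finite time. The unknown $u=(u^1,\dots,u^m)$ is defined on a bounded domain $D\subset\R^d$ or on a torus, and solves the It\^o equation
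\begin{equation}\label{eq:SPDE}
\begin{cases}
\frac{\partial u}{\partial t}(t,x)=\A u(t,x)+f(u(t,x))+\sigma(u(t,x))\dot w(t,x),\\
u(t,x)=0,\quad x\in\partial D,\\
u(0,x)=u_0(x).
\end{cases}
\end{equation}
The second-order elliptic operator $\A$ acts on each component. The $m$ components of $\dot w$ are independent Gaussian noises that are white in time. Their spatial covariance behaves like $|x-y|^{-2\eta}$ near the diagonal for some $\eta\in[0,1)$, and space-time white noise in dimension one corresponds to $\eta=1/2$. Throughout the paper
\begin{equation}\label{eq:gamma}
\gamma:=\frac{1-\eta}{2}.
\end{equation}

Positive solutions of the ordinary differential equation $v'=h(v)$ are global exactly when $h$ satisfies the Osgood condition
\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{dr}{h(r)}=+\infty.
\end{equation}
Fern\'andez Bonder and Groisman \cite{bg} and Foondun and Nualart \cite{fn} showed that the same test, applied to the reaction term, governs scalar equations with additive noise. Dalang, Khoshnevisan and Zhang \cite{dkz} allowed both coefficients to be superlinear. For space-time white noise they proved global existence when $f(u)=O(|u|\log|u|)$ and $\sigma(u)=o(|u|(\log|u|)^{1/4})$. Salins \cite{s22} then proved global existence in any dimension when an increasing $h$ satisfies \eqref{eq:osgood} and, for large $|u|$,
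\begin{equation}\label{eq:salins}
|f(u)|\le h(|u|),\qquad |\sigma(u)|\le |u|^{1-\gamma'}h(|u|)^{\gamma'}\quad\text{for some }\gamma'<\gamma.
\end{equation}
See \cite{cfhs} for the equation on $\R^d$. The proof in \cite{s22} uses only estimates in the supremum norm, so it is insensitive to the number of components. It is natural to ask whether the restriction on $\sigma$ in \eqref{eq:salins} is a feature of the equation or of the method.

For scalar equations it is a feature of the method. With white noise, $f=0$ and $\sigma(u)\approx|u|^\kappa$, solutions are global for $\kappa<3/2$ by Mueller \cite{m91,m98} and for $\kappa=3/2$ by Salins \cite{s25}. They explode with positive probability for $\kappa>3/2$ \cite{ms,m00}. Salins and Zhang \cite{sz25} proved non-explosion for colored noise when $\kappa\le1+(1-\eta)/d$. Noise of order $|u|^{3/2}$ is also compatible with Osgood reaction terms \cite{s24}. In fact, strong noise can prevent a scalar equation from exploding \cite{s24,cz}, and the explosion results of \cite{jo,sz26} concern reaction terms that dominate the noise. The non-explosion arguments beyond \eqref{eq:salins} rest on comparison and positivity, which are not available for systems.

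The main result of this paper is that, for systems, condition \eqref{eq:salins} with $\gamma'=\gamma$ is the true threshold. Suppose that $m\ge3$, that $h(r)/r$ is nondecreasing, and, for simplicity, that $f=0$ and that $\sigma$ is a scalar function with
\[
\sigma(u)\asymp 1+|u|^{1-\gamma}h(|u|)^\gamma .
\]
Then the solution is global if \eqref{eq:osgood} holds, and it \emph{explodes with probability one from every initial condition} if \eqref{eq:osgood} fails. In particular every power $\kappa>1$ causes explosion. We prove the same test for $m=2$, on the circle with white noise, when $h(r)/r$ varies on a logarithmic scale. Reaction terms are allowed, and in the logarithmic regime we also determine the rate of explosion. The global existence statement is a modest sharpening of \cite{dkz,s22}. The new content is the converse. It concerns the paths of the solution, and does not follow from explosion of moments as in \cite{fp}: second moments do not distinguish $m=1$ from $m\ge2$.

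To see where the test comes from, consider first the stochastic differential equation $dX=g|X|\,dB$ in $\R^m$, with $g$ constant. It\^o's formula shows that
\[
\exp\Big(\tfrac14\big(m-\tfrac52\big)g^2t\Big)\,|X(t)|^{-1/2}
\]
is a nonnegative local martingale. When $m\ge3$, this forces $|X|$ to grow at an exponential rate of order $g^2$, with high probability and not only in the mean. Now consider \eqref{eq:SPDE} with $\sigma(u)=g|u|$, and average the solution over a cell of diameter $\lambda^{-1/2}$. The averaged noise has squared intensity $g^2\lambda^\eta$, while $\A$ dissipates at rate $\lambda$. The noise wins as long as $\lambda$ is a small multiple of $g^{1/\gamma}$, so we expect growth at rate $g^{1/\gamma}$. If $g$ is allowed to depend on $|u|$ through $g=(h(|u|)/|u|)^\gamma$, this is the growth rate of $v'=h(v)$.

We make this rigorous with Lyapunov functions, in the spirit of Khasminskii's test \cite{kh}. Negative powers of the $L^1$ norm were used in this way for positive scalar solutions in \cite{sz26}. For $m\ge3$ we use a negative power of a negative Sobolev norm that is tuned to the scale $\lambda^{-1/2}$. For $m=2$ this is not enough. The planar equation $dX=\sigma(X)\,dB$ never explodes, and a solution that is concentrated near one point behaves like this equation. We identify $\R^2$ with $\mathbb C$ and build a plurisubharmonic function that gains from the noise when the solution is spread out, and gains from the heat flow when the solution is concentrated.

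The estimates at different scales are combined with stopping times and the Borel--Cantelli Lemma, an idea taken from \cite{m91,s22}. We record the times at which a norm of the solution is squared, where \cite{s22} records the times at which it triples. Over these longer intervals the constants lost in changing scale are negligible, and this is what makes the two halves of the test match.

Section \ref{S:assum} contains the assumptions and the main result, and Section \ref{S:examples} gives examples. The squaring times are introduced in Section \ref{S:times}. The Lyapunov functions are constructed in Section \ref{S:lyap}, and the main result is proved in Section \ref{S:proof}. The appendix contains a moment bound for stochastic convolutions.

\section{Assumptions and the main result}\label{S:assum}

We write $|\cdot|_{L^p}$ and $|\cdot|_{C^\zeta}$ for the Lebesgue and H\"older norms on $D$, and $\la\cdot,\cdot\ra$ for the inner product of $L^2$. Positive constants $c$ and $C$ may change from line to line.

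\begin{assumption}\label{a:A}
Either $D\subset\R^d$ is a bounded connected open set with smooth boundary and Dirichlet conditions are imposed, or $D=(\R/2\pi\mathbb Z)^d$. The operator is $\A=\sum_{i,j}\partial_j(a_{ij}\partial_i)$, where the matrix $(a_{ij})$ is smooth on $\bar D$, symmetric and uniformly elliptic.
\end{assumption}

Let $S(t)$ be the semigroup generated by $\A$. It is a contraction in $L^\infty$ and has a symmetric kernel $H(t,x,y)\ge0$. Let $(e_j)$ be an orthonormal basis with $\A e_j=-\alpha_je_j$, $0\le\alpha_1\le\alpha_2\le\cdots$, and $e_1>0$. Set $b_t(x)=\min\{1,\operatorname{dist}(x,\partial D)/\sqrt t\}$ on a domain and $b_t\equiv1$ on the torus. We use the following known estimates, valid for $t\in(0,1]$, $\zeta\in(0,1)$ and $p\in[2,\infty]$:
\begin{align}
H(t,x,y)&\le C\,b_t(x)b_t(y)\,t^{-d/2}e^{-|x-y|^2/(Ct)},\label{eq:upper}\\
H(t,x,y)&\ge c\,b_t(x)b_t(y)\,t^{-d/2}\quad\text{if }|x-y|\le\sqrt t,\label{eq:lower}\\
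|S(t)\varphi|_{C^\zeta}&\le C\,t^{-\frac\zeta2-\frac d{2p}}|\varphi|_{L^p}.\label{eq:smooth}
\end{align}
For \eqref{eq:upper}--\eqref{eq:lower} see \cite{aronson} on the torus and \cite{ckp} on a domain. For \eqref{eq:smooth} see \cite[Chapter 3]{lunardi}.

\begin{assumption}\label{a:noise}
The noises $w^1,\dots,w^m$ are independent. For deterministic $\varphi$, each $\la w^i(t),\varphi\ra$ is a Brownian motion with variance $t[\varphi]^2$, where one of the following holds.
\begin{itemize}
\item (White noise.) $d=1$, $\eta=1/2$ and $[\varphi]^2=\int_D\varphi^2\,dx$.
\item (Colored noise.) $0\le2\eta<\min\{2,d\}$ and
$[\varphi]^2=\int_D\int_D\varphi(x)\varphi(y)\Gamma(x,y)\,dx\,dy$,
where $\Gamma$ is symmetric and nonnegative definite, $0\le\Gamma(x,y)\le C|x-y|^{-2\eta}$, and $\Gamma(x,y)\ge c|x-y|^{-2\eta}$ whenever $|x-y|\le c$.
\end{itemize}
\end{assumption}

This covers Riesz kernels and, with $\eta=0$, nondegenerate smooth noise. In formulas that involve $\Gamma$, white noise is the case $\Gamma(x,y)=\delta(x-y)$. The exponent $\eta$ has the same role as in \cite{s22,sz25}, because \eqref{eq:upper} gives
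\begin{equation}\label{eq:eta}
[H(t,x,\cdot)]^2\le Ct^{-\eta},\qquad t\in(0,1].
\end{equation}
The noise in \cite{s22} is described by its eigenvalues. We use a kernel because we also need a lower bound: if $\varphi\ge0$ is supported in a set of diameter at most $\ell$, and $\ell$ is small, then
\begin{equation}\label{eq:cell}
[\varphi]^2\ge c\,\ell^{-2\eta}\Big(\int_D\varphi\,dx\Big)^2 .
\end{equation}
Summing over a fixed finite partition of $D$ shows that $[\varphi]\ge c\int_D\varphi\,dx$ for all $\varphi\ge0$.

\begin{assumption}\label{a:basic}
The maps $f:\R^m\to\R^m$ and $\sigma:\R^m\to\R^{m\times m}$ are locally Lipschitz continuous. The initial condition $u_0$ is continuous on $\bar D$ and satisfies the boundary condition. The function $h$ has the form $h(r)=r\Lambda(r)$, where $\Lambda:[0,\infty)\to[1,\infty)$ is nondecreasing.
\end{assumption}

With this notation, $|u|^{1-\gamma}h(|u|)^\gamma=|u|\Lambda(|u|)^\gamma$. The growth condition for global existence is
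\begin{equation}\label{eq:growth}
|f(u)|\le C\big(1+h(|u|)\big),\qquad|\sigma(u)|\le C\big(1+|u|^{1-\gamma}h(|u|)^\gamma\big).
\end{equation}
The next assumption is used only to prove explosion. We call the case $d=1$, $D=\R/2\pi\mathbb Z$, $\A=\partial_x^2$ with white noise the \emph{circle setting}.

\begin{assumption}\label{a:expl}
The matrix $\sigma(u)$ is a scalar, also denoted by $\sigma(u)$, times the identity. There is $c_0>0$ such that
\begin{equation}\label{eq:siglow}
\sigma(u)\ge c_0\big(1+|u|^{1-\gamma}h(|u|)^\gamma\big),
\end{equation}
and one of the following holds.
\begin{enumerate}[(a)]
\item $m\ge3$ and $|f(u)|\le C\sigma(u)$.
\item Either $m\ge3$, or $m=2$ in the circle setting. The bounds \eqref{eq:growth} hold, $|f(u)|/h(|u|)\to0$ as $|u|\to\infty$, and $\Lambda(r^2)\le C\Lambda(r)$ for $r\ge1$.
\end{enumerate}
\end{assumption}

No sign condition is placed on $f$, and (a) puts no upper bound on $\sigma$.

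Under Assumptions \ref{a:A}--\ref{a:basic} there is a unique local mild solution (see Section \ref{S:times}). It is continuous and satisfies
\begin{equation}\label{eq:mild}
u(t)=S(t)u_0+\int_0^tS(t-s)f(u(s))\,ds+\int_0^tS(t-s)\sigma(u(s))\,dw(s)
\end{equation}
for $t<\tau_\infty$, where
\[
\tau(R):=\inf\{t\ge0:|u(t)|_{L^\infty}\ge R\},\qquad\tau_\infty:=\lim_{R\to\infty}\tau(R).
\]
The solution is \emph{global} if $\Pro(\tau_\infty=\infty)=1$.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{a:A}--\ref{a:basic} hold.
\begin{enumerate}[(i)]
\item If $\int_1^\infty dr/h(r)=\infty$ and \eqref{eq:growth} holds, then the solution is global. Here $m\ge1$ is arbitrary.
\item If $\int_1^\infty dr/h(r)<\infty$ and Assumption \ref{a:expl} holds, then $\Pro(\tau_\infty<\infty)=1$.
\item In case (ii), under Assumption \ref{a:expl}(b), there are nonrandom $c,C>0$ such that almost surely, for all sufficiently large $R$,
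\[
c\int_R^\infty\frac{dr}{h(r)}\le\tau_\infty-\tau(R)\le C\int_R^\infty\frac{dr}{h(r)}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let Assumptions \ref{a:A} and \ref{a:noise} hold, with $m\ge3$, or with $m=2$ in the circle setting. Let $h$ and $u_0$ be as in Assumption \ref{a:basic}. The solution is global for all locally Lipschitz $f$ and $\sigma$ that satisfy \eqref{eq:growth} if and only if $h$ satisfies \eqref{eq:osgood}. If \eqref{eq:osgood} fails, then there is such a $\sigma$ for which the solution with $f=0$ explodes almost surely.
\end{corollary}

\section{Examples and comparison with the scalar equation}\label{S:examples}

\begin{example}[The exponent $1/4$]\label{ex:log}
Take space-time white noise. Let $D=(0,1)$ as in \cite{dkz} with $m\ge3$, or take the circle setting with $m\ge2$. Let $\theta\ge0$ and
\[
\sigma(u)=(1+|u|)\big(\log(e+|u|)\big)^\theta,\qquad|f(u)|\le C\big(1+|u|\log(e+|u|)\big).
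\]
If $\theta\le1/4$, part (i) with $\Lambda(r)=\log(e+r)$ shows that the solution is global. If $\theta>1/4$, Assumption \ref{a:expl}(b) holds with $\Lambda(r)=(\log(e+r))^{4\theta}$. The solution then explodes almost surely, and part (iii) gives
\[
\log\sup_{s\le t}|u(s)|_{L^\infty}\asymp(\tau_\infty-t)^{-\frac1{4\theta-1}}\qquad\text{as }t\uparrow\tau_\infty .
\]
In contrast, when $m=1$ and $f=0$ the solution on the circle is global for every $\theta$ \cite{m98,s25}. For colored noise and $m\ge3$, the critical value of $\theta$ is $(1-\eta)/2$ in every dimension.
\end{example}

\begin{example}[Iterated logarithms]
The test also decides the cases that lie between the powers of the logarithm. Let $m\ge3$, $f=0$, $\theta\ge0$ and
\[
\sigma(u)=(1+|u|)\Big(\log(e^e+|u|)\big(\log\log(e^e+|u|)\big)^\theta\Big)^\gamma.
\]
The solution is global if $\theta\le1$ and explodes almost surely if $\theta>1$.
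\end{example}

\begin{example}[Powers]
Let $m\ge3$ and $\sigma(u)=1+|u|^\kappa$ with $\kappa>1$. Assumption \ref{a:expl}(a) holds with $\Lambda(r)=1+r^{(\kappa-1)/\gamma}$ whenever $|f(u)|\le C(1+|u|^\kappa)$. So the solution explodes almost surely when $f=0$, and even when $f(u)=-|u|^{\kappa-1}u$. The scalar ranges $\kappa\le3/2$ of \cite{s25} and $\kappa\le1+(1-\eta)/d$ of \cite{sz25} shrink to $\kappa\le1$.
\end{example}

\begin{remark}
Some restriction is necessary when $m=2$. On the torus, take spatially constant noise, $f=0$ and constant initial data. Then \eqref{eq:SPDE} is a time change of planar Brownian motion, which is recurrent, so it does not explode. We do not treat Riesz noise when $m=2$. We also do not treat the particular coefficient $1+|u|^\kappa$ when $m=2$, although Example \ref{ex:log} shows that no upper bound of this form with $\kappa>1$ guarantees global existence.
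\end{remark}

\section{Squaring times -- local existence and a lower bound}\label{S:times}

For $n\ge0$ define
\[
R_n:=\exp(2^n),\qquad\Lambda_n:=\Lambda(R_n),\qquad\tau_n:=\tau(R_n),
\]
so that $R_{n+1}=R_n^2$. Because $\Lambda$ is nondecreasing,
\begin{equation}\label{eq:condense}
\frac{2^n}{\Lambda_{n+1}}\le\int_{R_n}^{R_{n+1}}\frac{dr}{h(r)}\le\frac{2^n}{\Lambda_n}.
\end{equation}
Hence \eqref{eq:osgood} is equivalent to $\sum_n2^n/\Lambda_n=\infty$.

Let $f_n$ and $\sigma_n$ be the compositions of $f$ and $\sigma$ with the projection onto the closed ball of radius $R_n$. They are bounded and globally Lipschitz. By the usual fixed point argument, based on \eqref{eq:eta} and Lemma \ref{lem:moment}, the equation with these coefficients has a unique continuous mild solution, which is a strong Markov process (see \cite{cerrai,dpz}). These solutions agree until they leave the corresponding balls, and they define $u$ on $[0,\tau_\infty)$.

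The next lemma says that squaring cannot happen much faster than it does for $v'=h(v)$. The weighted norm in its proof is that of \cite{fk}.

\begin{lemma}\label{lem:slow}
Assume \eqref{eq:growth}. There are $c_1,C>0$ such that, with $a_n:=\min\{1,c_12^n/\Lambda_{n+1}\}$ and for all $n$ with $R_n\ge|u_0|_{L^\infty}$,
\[
\Pro(\tau_n<\infty,\ \tau_{n+1}-\tau_n\le a_n)\le C\Lambda_{n+1}R_n^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $v$ solve the equation with coefficients $f_{n+1},\sigma_{n+1}$ and a nonrandom initial condition bounded by $R_n$. With $\lambda=\Lambda_{n+1}$,
\[
|f_{n+1}(z)|\le C\lambda(1+|z|),\qquad|\sigma_{n+1}(z)|\le C\lambda^\gamma(1+|z|).
\]
Let $p=p_0$ be the exponent in Lemma \ref{lem:moment}. For $\beta>0$ define the finite number
\[
N:=\sup_{t\le1}\sup_{x\in D}e^{-\beta t}\big\|1+|v(t,x)|\big\|_{L^p(\Omega)}.
\]
The mild formulation, the BDG and Minkowski inequalities, and \eqref{eq:eta} give
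\begin{align*}
N&\le2R_n+C\lambda N\int_0^\infty e^{-\beta s}\,ds+C\lambda^\gamma N\Big(\int_0^\infty e^{-2\beta s}s^{-\eta}\,ds\Big)^{1/2}\\
&\le2R_n+C\big(\lambda/\beta+(\lambda/\beta)^\gamma\big)N .
\end{align*}
Choose $\beta=C_1\lambda$ with $C_1$ large. Then $N\le4R_n$. With $c_1=1/(2C_1)$ we have $e^{\beta a_n}\le R_n^{1/2}$, and Lemma \ref{lem:moment} yields
\[
\E\sup_{t\le a_n}|v(t)|_{L^\infty}\le C\lambda R_n^{3/2}.
\]
So $v$ reaches the level $R_{n+1}=R_n^2$ by time $a_n$ with probability at most $C\lambda R_n^{-1/2}$. Apply the strong Markov property at $\tau_n$.
\end{proof}

\section{Lyapunov functions}\label{S:lyap}

In this section $\int_1^\infty dr/h(r)<\infty$ and Assumption \ref{a:expl} holds. In case (a) we replace $\Lambda(r)$ by $\min\{\Lambda(r),(\log(e+r))^2\}$, which preserves both hypotheses. In both cases we then have
\begin{equation}\label{eq:polylog}
\Lambda_n\to\infty,\qquad\Lambda_n\le C^{n+1},\qquad\sum_n2^n/\Lambda_n<\infty.
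\end{equation}

Let $k$ be the smallest integer larger than $2+d/2$, and define the weak norm
\[
|v|_*^2:=\la v,(1-\A)^{-k}v\ra .
\]
Clearly $|v|_*\le C|v|_{L^\infty}$. We measure the progress of the solution by
\[
\|v\|:=|v|_*\ \text{ in case (a)},\qquad\|v\|:=|v|_{L^\infty}\ \text{ in case (b)}.
\]

Each Lyapunov function below is a smooth function of finitely many quadratic forms. These forms are given by spectral or Fourier multipliers that are summable and that stay bounded after multiplication by the eigenvalues of $\A$. The coefficients $\la u^i(t),e_j\ra$ are semimartingales and $u$ is bounded up to each $\tau_n$. It\^o's formula for these forms therefore follows by passing to the limit in finite sums. We write $\Lgen V(v)$ for the resulting drift of $V(u(t))$ at a time when $u(t)=v$.

\begin{proposition}\label{prop:lyap}
There are constants $c_2,q,\kappa,C>0$ with the following property. Let $\lambda_n:=c_2\Lambda_{n-2}$. For all large $n$ there is a function $V_n$, defined for continuous $v\ne0$, such that
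\begin{equation}\label{eq:Vsize}
C^{-1}\lambda_n^{-k}\|v\|^{-q}\le V_n(v)\le C|v|_*^{-q}
\end{equation}
and
\begin{equation}\label{eq:Vdrift}
\Lgen V_n(v)\le-\kappa\lambda_nV_n(v)\quad\text{whenever }\|v\|\le R_{n+1}\text{ and }V_n(v)\le R_n^{-q/2}.
\end{equation}
\end{proposition}

We begin with some pointwise bounds. Let $K\ge1$ be a constant to be chosen, and put
\[
c_2:=(c_0/K)^{1/\gamma},\qquad\lambda:=\lambda_n,\qquad r:=R_{n-2}=R_n^{1/4}.
\]
Then $K\lambda^\gamma=c_0\Lambda(r)^\gamma$, so \eqref{eq:siglow} implies
\begin{equation}\label{eq:P1}
\sigma(z)\ge K\lambda^\gamma(|z|-r),\qquad z\in\R^m.
\end{equation}
In case (b) we have $\Lambda_{n+1}\le C\Lambda_{n-2}$. Hence there is $C_0\ge1$, independent of $K$, such that for any fixed $\beta>0$ and all large $n$,
\begin{equation}\label{eq:P2}
\sigma(z)\le C_0K\lambda^\gamma(|z|+r),\qquad|f(z)|\le\beta\lambda(|z|+r),\qquad|z|\le R_{n+1}.
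\end{equation}

\subsection{Three or more components}

Define $G:=(1-\A/\lambda)^{-k}$ and $\tilde G:=(1-\A/\lambda)^{-(k-1)}$, and let
\[
Q(v):=\la v,Gv\ra,\qquad\tilde Q(v):=\la v,\tilde Gv\ra .
\]
By the spectral theorem,
\begin{equation}\label{eq:spectral}
|v|_*^2\le Q(v)\le\lambda^k|v|_*^2,\qquad Q\le\tilde Q,\qquad G\A=\lambda G-\lambda\tilde G.
\end{equation}
Both operators have nonnegative kernels, because
\begin{equation}\label{eq:resolvent}
(1-\A/\lambda)^{-j}=\frac1{(j-1)!}\int_0^\infty t^{j-1}e^{-t}S(t/\lambda)\,dt.
\end{equation}
For a bounded scalar function $\varphi$ set
\[
\Theta(\varphi):=\int_D\int_DG(x,y)\Gamma(x,y)\varphi(x)\varphi(y)\,dx\,dy .
\]
This is the It\^o correction that one component of the noise contributes to $Q$. The next lemma shows that it controls the dissipation.

\begin{lemma}\label{lem:coercive}
There is $C_2$ such that $\tilde Q(\varphi)\le C_2\lambda^{-\eta}\Theta(\varphi)$ for all large $\lambda$ and all bounded $\varphi\ge0$.
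\end{lemma}

\begin{proof}
Let $\ell=\lambda^{-1/2}$ and $b=b_{1/\lambda}$. Partition $D$ into the sets $B$ cut out by a grid of cubes with diameter between $\ell/2$ and $\ell$, and let $M_B=\int_Bb\varphi\,dx$. For $t\le1$ we have $b_{t/\lambda}\le t^{-1/2}b$, so \eqref{eq:upper} gives
\begin{align*}
\la S(t/\lambda)\varphi,\varphi\ra&\le Ct^{-1-d/2}\ell^{-d}\sum_{B,B'}e^{-\operatorname{dist}(B,B')^2/(C\ell^2)}M_BM_{B'}\\
&\le Ct^{-1-d/2}\ell^{-d}\sum_BM_B^2 .
\end{align*}
The left side is nonincreasing in $t$, so the bound at $t=1$ also holds for $t\ge1$. Since $k>2+d/2$, \eqref{eq:resolvent} yields $\tilde Q(\varphi)\le C\ell^{-d}\sum_BM_B^2$.

Next, keep only $t\in[1,2]$ in \eqref{eq:resolvent} and use \eqref{eq:lower}. This gives $G(x,y)\ge c\,\ell^{-d}b(x)b(y)$ when $x$ and $y$ lie in the same set $B$. The integrand in $\Theta(\varphi)$ is nonnegative, so by \eqref{eq:cell}
\[
\Theta(\varphi)\ge c\,\ell^{-d}\sum_B[b\varphi\mathbf 1_B]^2\ge c\,\ell^{-d-2\eta}\sum_BM_B^2.\qedhere
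\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lyap} for $m\ge3$]
Take $q=1/2$ and $V_n=Q^{-1/4}$. Then \eqref{eq:Vsize} follows from \eqref{eq:spectral}.

Write $Q=Q(v)$ and $\Theta=\Theta(\sigma(v))$. By It\^o's formula and \eqref{eq:spectral},
\[
\Lgen Q=2\lambda Q-2\lambda\tilde Q(v)+2\la Gv,f(v)\ra+m\Theta,
\]
and the quadratic variation of $Q$ grows at the rate $4\sum_i[\sigma(v)Gv^i]^2$. Let $g_j$ be the image of $e_j$ under the square root of the covariance operator of the noise, which is bounded on $L^2$. Then $[\varphi]^2=\sum_j\la\varphi,g_j\ra^2$ and $\Theta=\sum_jQ(\sigma(v)g_j)$. The Cauchy--Schwarz inequality for the form $Q$ gives
\[
\sum_{i=1}^m[\sigma(v)Gv^i]^2=\sum_{i,j}\la\sigma(v)g_j,Gv^i\ra^2\le\Theta\sum_{i=1}^mQ(v^i)=\Theta Q.
\]
The point is that no factor $m$ appears here. It follows that
\begin{equation}\label{eq:ito3}
\Lgen V_n\le-\tfrac14Q^{-5/4}\Big(2\lambda Q-2\lambda\tilde Q(v)+2\la Gv,f(v)\ra+\big(m-\tfrac52\big)\Theta\Big).
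\end{equation}

Let $\varphi=|v|+|f(v)|/\lambda$. If $\|v\|\le R_{n+1}$ and $n$ is large, then pointwise
\[
\varphi\le2K^{-1}\lambda^{-\gamma}\sigma(v)+3r .
\]
In case (a) this follows from \eqref{eq:P1}, $|f|\le C\sigma$ and $\lambda^{1-\gamma}\to\infty$. In case (b) it follows from \eqref{eq:P1} and \eqref{eq:P2} with $\beta=1$. The kernel of $\tilde G$ is nonnegative, $\tilde Q(1)\le|D|$, and $2\gamma+\eta=1$. Lemma \ref{lem:coercive} therefore gives
\[
\lambda\tilde Q(\varphi)\le8C_2K^{-2}\Theta+18\lambda r^2|D|.
\]
Moreover $\tilde Q(v)\le\tilde Q(\varphi)$, and
\[
2|\la Gv,f(v)\ra|\le\lambda Q+\lambda Q(f(v)/\lambda)\le\lambda Q+\lambda\tilde Q(\varphi).
\]
Choose $K$ with $24C_2K^{-2}\le1/2$. Since $m\ge3$, the bracket in \eqref{eq:ito3} is at least
\[
\lambda Q-3\lambda\tilde Q(\varphi)+\tfrac12\Theta\ge\lambda Q-54\lambda r^2|D| .
\]
The condition $V_n\le R_n^{-1/4}$ means that $Q\ge r^4$. For large $n$ the bracket is then at least $\lambda Q/2$. This proves \eqref{eq:Vdrift} with $\kappa=1/8$.
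\end{proof}

\begin{remark}
Exact isotropy is not needed. Suppose that the noise matrix is diagonal, with entries between $\sigma(u)$ and $a\sigma(u)$, where $2a^2<m$. For $V_n=Q^{-\theta}$, the factor $m-\frac52$ in \eqref{eq:ito3} becomes $m-2(1+\theta)a^2$, which is positive for small $\theta$. The rest of the proof is unchanged.
\end{remark}

\subsection{Two components}

We now work in the circle setting, so $\gamma=1/4$ and $k=3$, and we identify $\R^2$ with $\mathbb C$. The rescaled field $u(t/\lambda,x/\sqrt\lambda)$ lives on a circle of length $L=2\pi\sqrt\lambda\ge2\pi$ and solves
\begin{equation}\label{eq:rescaled}
dv=(\partial_x^2v+F)\,dt+\Sigma\,(dw^1+i\,dw^2),\qquad F=\lambda^{-1}f(v),\quad\Sigma=\lambda^{-1/4}\sigma(v),
\end{equation}
with new independent white noises. By \eqref{eq:P1} and \eqref{eq:P2}, if $|v|_{L^\infty}\le R_{n+1}$ then pointwise
\begin{equation}\label{eq:hyp2}
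K(|v|-r)\le\Sigma\le C_0K(|v|+r),\qquad|F|\le\beta(|v|+r).
\end{equation}
On the long circle let $|v|_j$ be the norm of $(1-\partial_x^2)^{j/2}v$ in $L^2$. In this subsection no constant depends on $L$ or $r$.

\begin{lemma}\label{lem:two}
There is a universal constant $K$ such that, for every $C_0\ge1$, there are $\beta,q,\kappa>0$ and a function $V$ with $V(v)\asymp|v|_{-1}^{-q}$ and the following property. For equation \eqref{eq:rescaled}, $\Lgen V(v)\le-\kappa V(v)$ whenever \eqref{eq:hyp2} holds and $r\sqrt L\le\beta|v|_{-1}$.
\end{lemma}

\begin{proof}
The function $V$ is built from three quadratic forms:
\begin{gather*}
Q(v):=|v|_{-3}^2+\e|v|_{-1}^2,\qquad U(v):=\big|(\mu-\partial_x^2)^{-1/2}v\big|_0^2,\\
P(v):=B(v,v),\qquad B(v,\varphi):=\iint\psi(x-y)v(x)\varphi(y)\,dx\,dy.
\end{gather*}
Here $\e\in(0,1]$, $\mu\ge1$, and $\psi$ is real, even, smooth, supported in $(-1,1)$, and satisfies $\psi(0)=1$. There is no complex conjugate in $B$, so $P$ is holomorphic. We set $\theta:=1/(2\mu)$ and
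\[
\Phi:=\log Q+\log\big(Q^2+|P|^2\big),\qquad\Psi:=\Phi-\theta\log U .
\]
The parameters are chosen in the order $\psi,K,\mu,\e,\beta$. In Steps 1--5, the constants $c$ and $C$ depend at most on $\psi$.

We record some elementary bounds. The Dirac masses satisfy $c\le|\delta_y|_{-3}\le|\delta_y|_{-1}\le1$. Hence $q_0:=Q(\delta_y)$, which does not depend on $y$, lies in $[c,2]$. The Fourier transform of $\psi$ decays rapidly, so
\begin{equation}\label{eq:B}
|B(v,\varphi)|+|B(\partial_x^2v,\varphi)|\le C|v|_{-3}|\varphi|_{-3}.
\end{equation}
We will take $\beta\le1/2$. Then $r\sqrt L\le|v|_0/2$, and \eqref{eq:hyp2} gives
\begin{equation}\label{eq:L2}
\tfrac12K|v|_0\le|\Sigma|_0\le2C_0K|v|_0,\qquad|F|_0\le2\beta|v|_0 .
\end{equation}
Finally, let $\Lgen_0$ be $\Lgen$ without the contribution of $F$. For a real function $W$,
\[
\Lgen_0W(v)=DW(v)[\partial_x^2v]+\frac12\int\Sigma(y)^2\,\Delta_zW(v+z\delta_y)\big|_{z=0}\,dy,
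\]
where $\Delta_z$ is the Laplacian in $z\in\mathbb C$.

\medskip\noindent\emph{Step 1: the drift of $\Phi$.}
Let $s(v,\varphi)$ be the sine of the angle between the complex lines $\mathbb Cv$ and $\mathbb C\varphi$ in the Hilbert norm $Q^{1/2}$, that is,
\[
s(v,\varphi)^2=\min_{z\in\mathbb C}\frac{Q(v-z\varphi)}{Q(v)}.
\]
It equals the operator norm of the difference of the orthogonal projections onto the two lines. So it is symmetric and satisfies the triangle inequality. A direct computation gives $\Delta_z\log Q(v+z\delta_y)|_{z=0}=4q_0s(v,\delta_y)^2/Q(v)$. The noise therefore contributes $2\T$ to $\Lgen_0\log Q$, where
\[
\T:=\frac{q_0}{Q(v)}\int\Sigma(y)^2s(v,\delta_y)^2\,dy .
\]
Next, $Q^2+|P|^2$ is the squared Hilbert norm of $(v\otimes v,P(v))$, which depends holomorphically on $v$. Its logarithm is subharmonic along complex lines, so its noise term is nonnegative.

The derivative of $Q$ in the direction $\partial_x^2v$ is $-2|\partial_xv|_{-3}^2-2\e|\partial_xv|_{-1}^2$. It lies between $-2|v|_{-1}^2-2\e|v|_0^2$ and $0$. The derivative of $P$ in the same direction is $2B(\partial_x^2v,v)$. Consequently
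\begin{equation}\label{eq:Phi}
\Lgen_0\Phi\ge J(v)+2\T-\frac{6\e|v|_0^2}{Q},
\end{equation}
where
\[
J(v):=-\frac{6|v|_{-1}^2}{Q}+\frac{4\operatorname{Re}\big(\overline P\,B(\partial_x^2v,v)\big)}{Q^2+|P|^2}.
\]

\medskip\noindent\emph{Step 2: the heat flow helps near a point mass.}
The function $J$ is invariant under multiplication of $v$ by nonzero complex numbers, and
\[
J(\delta_x)=-\frac{6|\delta_x|_{-1}^2}{q_0}+\frac{4\psi''(0)}{q_0^2+1}.
\]
Fix $\psi$ with $\psi''(0)$ so large that $J(\delta_x)\ge3$ for all $\e\in(0,1]$ and all $L$. We claim that for all $z\in\mathbb C$ and all $x$,
\begin{equation}\label{eq:J}
J(v)\ge2-CE^2,\qquad E:=|v-z\delta_x|_{-1}/Q(v)^{1/2}.
\end{equation}
We may assume that $Q(v)=1$. Then $\big||z|\sqrt{q_0}-1\big|\le\sqrt2E$, so $|v|_{-1}\le C(1+E)$. Together with \eqref{eq:B}, this gives $J(v)\ge-C(1+E^2)$. If $E$ is smaller than a suitable constant $c$, then $|z|\asymp1$. In that case each of $Q$, $|v|_{-1}^2$, $P$ and $B(\partial_x^2v,v)$ differs by at most $CE$ from its value at $z\delta_x$, and so $J(v)\ge2$. These two bounds imply \eqref{eq:J}.

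\medskip\noindent\emph{Step 3: the noise helps away from point masses.}
Choose $x$ to minimize $s(v,\delta_x)$, and let $\ell(y)=\min\{|y-x|,1\}$. For each $y$ there is a smooth $\varphi$ with $\varphi(x)=0$, $\varphi(y)=\ell(y)$ and $|\varphi|_3\le C$. Testing against it shows that $|\delta_y-z\delta_x|_{-3}\ge c\,\ell(y)$ for every $z$. By the triangle inequality and the choice of $x$,
\[
c\,\ell(y)\le s(\delta_y,\delta_x)\le2s(v,\delta_y).
\]
Hence $|\Sigma\ell|_0^2\le C\T Q$. By \eqref{eq:hyp2}, $|v\ell|_0\le K^{-1}|\Sigma\ell|_0+r\sqrt L$. Also $r\sqrt L\le\beta|v|_{-1}\le\beta(Q/\e)^{1/2}$. Thus
\[
|v\ell|_0^2\le C\big(K^{-2}\T+\beta^2/\e\big)Q.
\]
Let $z=\int v(1-\ell)\,dy$. For any test function $\varphi$, Hardy's inequality and the bound $|\varphi(x)|\le|\varphi|_1$ give
\[
\Big|\int v\varphi\,dy-z\varphi(x)\Big|\le|v\ell|_0\,\bigg|\frac{\varphi-\varphi(x)(1-\ell)}{\ell}\bigg|_0\le C|v\ell|_0\,|\varphi|_1 .
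\]
So $|v-z\delta_x|_{-1}\le C|v\ell|_0$, and therefore $E^2\le C(K^{-2}\T+\beta^2/\e)$. We now fix $K$ so large that \eqref{eq:Phi} and \eqref{eq:J} yield
\begin{equation}\label{eq:Phi2}
\Lgen_0\Phi\ge2-\frac{C\beta^2}{\e}+\T-\frac{6\e|v|_0^2}{Q}.
\end{equation}

\medskip\noindent\emph{Step 4: the term $-\theta\log U$.}
Let $N:=|v|_0^2/|v|_{-1}^2\ge1$ and fix $\mu:=(8C_0^2K^2)^2$. We have $U(\delta_y)=\coth(L\sqrt\mu/2)/(2\sqrt\mu)\le\mu^{-1/2}$. By \eqref{eq:L2},
\[
\Lgen_0U=2\mu U-2|v|_0^2+2U(\delta_y)|\Sigma|_0^2\le2\mu U-|v|_0^2.
\]
The function $-\log$ is convex and $U\le|v|_{-1}^2$, so
\begin{equation}\label{eq:U}
\Lgen_0(-\theta\log U)\ge-\theta\,\Lgen_0U/U\ge\theta N-1.
\end{equation}

\medskip\noindent\emph{Step 5: the last term in \eqref{eq:Phi2}.}
This term equals $-6\varrho N$, where $\varrho:=\e|v|_{-1}^2/Q$. We claim that if $\e$ is a small enough multiple of $\theta$, then
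\begin{equation}\label{eq:absorb}
6\varrho N\le\tfrac12\theta N+\T .
\end{equation}
This is clear if $\varrho\le\theta/12$, so suppose that $\varrho>\theta/12$. For any $y$, let $z\delta_y$ be the $Q$-orthogonal projection of $v$ onto $\mathbb C\delta_y$. Then $|z|^2q_0\le Q(v)$, and
\[
s(v,\delta_y)\ge\frac{\sqrt\e\,(|v|_{-1}-|z|)}{Q(v)^{1/2}}\ge\sqrt\varrho-\sqrt{\e/q_0}\ge\tfrac12\sqrt\varrho ,
\]
provided that $\e\le q_0\theta/48$. By \eqref{eq:L2},
\[
\T\ge\frac{q_0\varrho K^2|v|_0^2}{16Q}=\frac{q_0K^2\varrho}{16\e}\,\varrho N\ge\frac{q_0\theta}{192\e}\,\varrho N .
\]
This is at least $6\varrho N$ when $\e\le q_0\theta/1152$. Since $q_0\ge c$, we can fix such an $\e$, and \eqref{eq:absorb} follows.

\medskip\noindent\emph{Step 6: conclusion.}
For small $\beta$, \eqref{eq:Phi2}--\eqref{eq:absorb} give $\Lgen_0\Psi\ge\frac12+\frac12\theta N$. From now on, constants may depend on $K,C_0,\mu$ and $\e$, but not on $\beta$. Both $Q$ and $U$ are comparable to $|v|_{-1}^2$, and $|P|\le C|v|_{-1}^2$. Hence
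\[
e^{\Psi(v)}\asymp|v|_{-1}^{6-2\theta},\qquad|D\Psi(v)[\varphi]|\le C|\varphi|_{-1}/|v|_{-1}.
\]
By \eqref{eq:L2}, the contribution of $F$ to $\Lgen\Psi$ is at most $C\beta\sqrt N\le C\beta N$ in absolute value. We fix $\beta$ so that this is at most $\theta N/4$. The quadratic variation of $\Psi$ grows at a rate of at most $C|\Sigma|_0^2/|v|_{-1}^2\le C_3N$. Let $\omega:=\theta/(2C_3)$ and $V:=e^{-\omega\Psi}$. Then
\[
\Lgen V\le-\omega V\Big(\tfrac12+\tfrac14\theta N-\tfrac12\omega C_3N\Big)=-\tfrac12\omega V.
\]
The lemma holds with $\kappa=\omega/2$ and $q=\omega(6-2\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lyap} for $m=2$]
Take $K$ from Lemma \ref{lem:two}, then $C_0$ from \eqref{eq:P2}, and then $\beta,q,\kappa,V$ from Lemma \ref{lem:two}. For $v$ on the original circle let $\tilde v(x)=v(x/\sqrt\lambda)$, and define $V_n(v):=\lambda^{q/4}V(\tilde v)$. We have
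\[
\lambda^{-1/2}|\tilde v|_{-1}^2=\la v,(1-\partial_x^2/\lambda)^{-1}v\ra\in\big[\,|v|_*^2,\ 2\pi|v|_{L^\infty}^2\big],
\]
which gives \eqref{eq:Vsize}. If $V_n(v)\le R_n^{-q/2}$, then $|\tilde v|_{-1}\ge c\lambda^{1/4}r^2$. For large $n$ this exceeds $r\sqrt L/\beta$, so Lemma \ref{lem:two} applies. Undoing the change of time multiplies the drift by $\lambda$, and we obtain \eqref{eq:Vdrift}.
\end{proof}

\section{Proof of the main result}\label{S:proof}

The next three lemmas are in the setting of Section \ref{S:lyap}. Let $\rho_n$ be the first time $t<\tau_\infty$ at which $\|u(t)\|\ge R_n$, and let $\rho_n=\tau_\infty$ if there is no such time. In case (b), $\rho_n=\tau_n$. We always take $n$ so large that $\|u_0\|<R_n$.

We first show that, once the weak norm is large, squaring happens as fast as it does for $v'=h(v)$.

\begin{lemma}\label{lem:fast}
Let $A_n:=\{\rho_n<\tau_\infty,\ |u(\rho_n)|_*\ge R_n^{3/4}\}$. For all large $n$,
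\[
\Pro\Big(A_n\cap\Big\{\rho_{n+1}-\rho_n>\frac{2q}{\kappa}\,\frac{2^n}{\lambda_n}\Big\}\Big)\le CR_n^{-q/4}.
\]
\end{lemma}

\begin{proof}
On $A_n$ define $X(t):=e^{\kappa\lambda_n(t-\rho_n)}V_n(u(t))$ for $t\ge\rho_n$. By \eqref{eq:Vsize}, $X(\rho_n)\le CR_n^{-3q/4}$, which is less than $R_n^{-q/2}$ for large $n$. Let $\nu$ be the first time in $[\rho_n,\rho_{n+1})$ at which $X=R_n^{-q/2}$, with $\nu=\infty$ if there is none.

Fix $j$. By \eqref{eq:Vdrift}, on $A_n\cap\{\rho_n<\tau_j\}$ the process $X$ stopped at $\nu\wedge\rho_{n+1}\wedge\tau_j$ is a bounded nonnegative supermartingale. The maximal inequality gives $\Pro(A_n\cap\{\nu<\tau_j\})\le CR_n^{-q/4}$. Letting $j\to\infty$, we get
\[
\Pro(A_n\cap\{\nu<\infty\})\le CR_n^{-q/4}.
\]
On $A_n\cap\{\nu=\infty\}$, the lower bound in \eqref{eq:Vsize} shows that for every $t\in[\rho_n,\rho_{n+1})$,
\[
e^{\kappa\lambda_n(t-\rho_n)}\le R_n^{-q/2}\cdot C\lambda_n^kR_n^{2q}\le R_n^{2q}.
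\]
The last inequality holds for large $n$ by \eqref{eq:polylog}. Take logarithms.
\end{proof}

It remains to show that the events $A_n$ occur. A crude bound on $\rho_n$ is enough.

\begin{lemma}\label{lem:exit}
There is $C_4$ such that $\E\rho_n\le\exp(C_4^n)$ for all large $n$.
\end{lemma}

\begin{proof}
Let $M(t)=\la u^1(t),e_1\ra$. Then $dM=g\,dt+a\,dB$ for a real Brownian motion $B$, where
\[
g=-\alpha_1M+\la f^1(u),e_1\ra,\qquad a=[\sigma(u)e_1]\ge c\la\sigma(u),e_1\ra\ge c(1+|M|).
\]
We used \eqref{eq:cell} and the bound $\sigma(u)\ge c_0(1+|u|)$. Before time $\rho_n$ we have $|f(u)|\le C\Lambda_n\sigma(u)$ in both cases, so $|g|\le C\Lambda_na$.

The process $Y=\operatorname{arsinh}M$ satisfies $dY=\tilde g\,dt+\tilde a\,dB$, where $\tilde a=a/\sqrt{1+M^2}\ge c$ and
\[
|\tilde g|\le C\Lambda_n\tilde a+\tfrac12\tilde a^2\le C_5\Lambda_n\tilde a^2
\]
for some $C_5\ge1$. With $p=4C_5\Lambda_n$, the drift of $\cosh(pY)$ is at least $\frac14p^2\tilde a^2\cosh(pY)\ge c$. Up to time $\rho_n$ we also have $|M|\le C\|u\|\le CR_n$. Optional stopping gives
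\[
c\,\E(\rho_n\wedge\tau_j\wedge t)\le(CR_n)^p\le\exp(C\Lambda_n2^n).
\]
Let $j,t\to\infty$ and use \eqref{eq:polylog}.
\end{proof}

\begin{lemma}\label{lem:weak}
In case (b), almost surely $A_n$ occurs for all large $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:exit}, $\tau_n<\infty$ almost surely, and so $\tau_n<\tau_\infty$ by continuity. Write $R=R_n$. Let $\zeta$ be the exponent in Lemma \ref{lem:moment} and put $\e=\zeta/(8k+4d)$. For integers $j\ge0$ and $t\in[j/2,j/2+1]$ define
\[
Y_j(t):=\int_{j/2}^tS(t-s)\mathbf 1_{\{s\le\tau_n\}}\big(f(u(s))\,ds+\sigma(u(s))\,dw(s)\big).
\]
The integrands are bounded by $C\Lambda_nR$. Apply Lemma \ref{lem:moment} with $p=R^\e$. For large $n$,
\[
\Pro\Big(\sup_t|Y_j(t)|_{C^\zeta}>R^{1+\e}\Big)\le\big(C\Lambda_nR^{-\e/2}\big)^p\le\exp(-R^\e).
\]
Let $t_n=2^n\exp(C_4^n)$. Lemma \ref{lem:exit} gives $\Pro(\tau_n>t_n)\le2^{-n}$, and $\sum_n(2t_n+1)\exp(-R_n^\e)<\infty$. By the Borel--Cantelli Lemma, almost surely for all large $n$ we have $\tau_n\le t_n$ and $\sup_t|Y_j(t)|_{C^\zeta}\le R^{1+\e}$ for every $j\le2t_n$.

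Fix such an $n$ and let $v:=u(\tau_n)-S(\tau_n)u_0$. If $\tau_n\le1$, then $v=Y_0(\tau_n)$. Otherwise choose $j$ with $\tau_n-j/2\in[1/2,1]$, so that
\[
v=Y_j(\tau_n)+S(\tau_n-j/2)\big(u(j/2)-S(j/2)u_0\big).
\]
By \eqref{eq:smooth}, in either case $|v|_{C^\zeta}\le2R^{1+\e}$ for large $n$. Also $|v(x)|\ge R/2$ at some point $x$.

Define $\ell$ by $\ell^\zeta=R^{-\e}/8$. Since $\partial D$ is smooth, the ball of radius $\ell$ around $x$ contains a ball of radius $c\ell$ that lies in $D$. Let $\varphi\ge0$ be a standard mollifier supported in the smaller ball, with integral one. Then $\la\varphi,(1-\A)^k\varphi\ra\le C\ell^{-2k-d}$, and
\[
\frac R4\le\Big|\int_Dv\varphi\,dy\Big|\le C\ell^{-k-d/2}|v|_*\le CR^{1/8}|v|_* .
\]
Thus $|v|_*\ge cR^{7/8}$. Since $|S(\tau_n)u_0|_*\le C$, we conclude that $|u(\tau_n)|_*\ge R^{3/4}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
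(i) By \eqref{eq:condense}, $\sum_n2^n/\Lambda_{n+1}=\infty$. Let $I=\{n:\Lambda_{n+1}\le4^n\}$. The terms with $n\notin I$ have a finite sum, so $\sum_{n\in I}a_n=\infty$. The probabilities in Lemma \ref{lem:slow} are summable over $n\in I$. Almost surely, then, either some $\tau_n$ is infinite or $\tau_{n+1}-\tau_n>a_n$ for all large $n\in I$. In both cases $\tau_\infty=\infty$.

(ii) By Lemma \ref{lem:fast} and the Borel--Cantelli Lemma, almost surely for all large $n$,
\begin{equation}\label{eq:final}
\rho_{n+1}-\rho_n\le C\,2^n/\Lambda_{n-2}\qquad\text{if $A_n$ occurs}.
\end{equation}
The right side is summable by \eqref{eq:polylog}. In case (b), Lemma \ref{lem:weak} shows that \eqref{eq:final} applies to all large $n$. Hence $\tau_\infty=\lim_n\rho_n<\infty$.

In case (a), consider the event $\{\tau_\infty=\infty\}$. Every $\rho_n$ is almost surely finite by Lemma \ref{lem:exit}, and on this event $|u(\rho_n)|_*=R_n$ for large $n$. So $A_n$ occurs for all large $n$, and \eqref{eq:final} shows that the times $\rho_n$ are bounded. But $|u(\rho_n)|_{L^\infty}\ge cR_n\to\infty$, which is impossible for a continuous solution on $[0,\infty)$. The event therefore has probability zero.

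(iii) In case (b) the numbers $\Lambda_{n-2},\dots,\Lambda_{n+1}$ are comparable, and $2^n/\Lambda_n\to0$. By \eqref{eq:polylog}, the probabilities in Lemma \ref{lem:slow} are summable over all $n$. Combining that lemma with \eqref{eq:final}, almost surely for all large $n$,
\[
c\,2^n/\Lambda_n\le\tau_{n+1}-\tau_n\le C\,2^n/\Lambda_n ,
\]
with nonrandom constants. For $R\in[R_n,R_{n+1}]$, the difference $\tau_\infty-\tau(R)$ lies between $\tau_\infty-\tau_{n+1}$ and $\tau_\infty-\tau_n$. Consecutive terms of $\sum_j2^j/\Lambda_j$ are comparable, so both differences are comparable to $\sum_{j\ge n}2^j/\Lambda_j$. By \eqref{eq:condense}, so is $\int_R^\infty dr/h(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Sufficiency of \eqref{eq:osgood} is part (i). Suppose that \eqref{eq:osgood} fails, and set $l_n:=\min_{0\le j\le n}4^{n-j}\Lambda_j$. Then $1\le l_n\le\Lambda_n$ and $l_n\le l_{n+1}\le4l_n$. Moreover
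\[
\sum_n\frac{2^n}{l_n}\le\sum_j\frac{2^j}{\Lambda_j}\sum_{n\ge j}2^{j-n}<\infty .
\]
Let $\tilde\Lambda$ equal $l_0$ on $[0,R_1]$ and interpolate linearly between the values $\tilde\Lambda(R_{n+1})=l_n$. This function is nondecreasing and locally Lipschitz. It satisfies $\tilde\Lambda\le C\Lambda$, $\tilde\Lambda(r^2)\le16\tilde\Lambda(r)$ and $\int_1^\infty dr/(r\tilde\Lambda(r))<\infty$. The coefficients $f=0$ and $\sigma(u)=1+|u|\tilde\Lambda(|u|)^\gamma$ satisfy \eqref{eq:growth} for the given $h$. They satisfy Assumption \ref{a:expl}(b) for the function $r\tilde\Lambda(r)$, so the solution explodes almost surely by part (ii).
\end{proof}

\appendix
\section{Moments of the stochastic integral}

The following estimate is a version of those in \cite{cerrai} and \cite[Appendix]{s22}. We include the proof because we need the dependence on $p$.

\begin{lemma}\label{lem:moment}
There are $\zeta\in(0,1)$, $p_0\ge2$ and $C>0$ with the following property. Let $F$ and $\Sigma$ be predictable random fields with values in $\R^m$ and $\R^{m\times m}$, and let
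\[
Y(t)=\int_0^tS(t-s)F(s)\,ds+\int_0^tS(t-s)\Sigma(s)\,dw(s).
\]
Then for all $T\in(0,1]$ and $p\ge p_0$,
\[
\Big\|\sup_{t\le T}|Y(t)|_{C^\zeta}\Big\|_{L^p(\Omega)}\le C\sqrt p\,\sup_{t\le T}\sup_{x\in D}\big\||F(t,x)|+|\Sigma(t,x)|\big\|_{L^p(\Omega)} .
\]
\end{lemma}

\begin{proof}
Let $M$ be the supremum on the right side, which we may assume to be finite. Take $\alpha=\zeta=\gamma/2$, and choose $p_0$ with $(d+2)/(2p_0)<\alpha-\zeta/2$. Define
\[
Z_\alpha(t)=\int_0^t(t-s)^{-\alpha}S(t-s)\Sigma(s)\,dw(s).
\]
A continuous martingale $N$ started at zero satisfies $\|N_t\|_{L^p(\Omega)}\le2\sqrt p\,\|\la N\ra_t^{1/2}\|_{L^p(\Omega)}$ for $p\ge2$ \cite{ck}. Since $\Gamma\ge0$ and $2\alpha+\eta<1$, Minkowski's inequality and \eqref{eq:eta} give
\[
\|Z_\alpha(t,x)\|_{L^p(\Omega)}\le C\sqrt p\,M\Big(\int_0^ts^{-2\alpha-\eta}\,ds\Big)^{1/2}\le C\sqrt p\,M .
\]
By the factorization formula \cite[Theorem 5.10]{dpz}, the stochastic integral in $Y(t)$ equals
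\[
\frac{\sin(\pi\alpha)}{\pi}\int_0^t(t-s)^{\alpha-1}S(t-s)Z_\alpha(s)\,ds .
\]
By \eqref{eq:smooth}, H\"older's inequality in time and the choice of $p_0$,
\[
\sup_{t\le T}|Y(t)|_{C^\zeta}\le C\big(|Z_\alpha|_{L^{p_0}([0,T]\times D)}+|F|_{L^{p_0}([0,T]\times D)}\big).
\]
Take the $L^p(\Omega)$ norm and use Minkowski's inequality, which applies because $p\ge p_0$.
\end{proof}

\end{document}
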